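\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Gal}{\operatorname{Gal}}

\title{A short proof of the periodicity theorem\\ for weak tilings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Shi that a finite set of
integers with a weak tiling equal to $1$ at the origin has a periodic
such tiling. We obtain the theorem in its precise form: discarding the
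frequencies of infinite order from a weak tiling leaves a weak tiling
that equals $1$ at the same integers. The proof rests on one identity,
found by reflecting Galois conjugates into the unit disc and integrating
against the Cauchy kernel. It needs no hyperbolic kernel, matrix
inequality, minimum principle, or intermediate filtered tiling. The same
computation proves the modulus rigidity theorem of Fu and Song in a few
lines.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A pigeonhole argument shows that the translates of a finite set can tile
$\Z$ only periodically~\cite{Newman}. In $\Z^2$ a finite tile still has
at least one periodic tiling~\cite{Bhattacharya}, while in high
dimensions it may have none~\cite{GreenfeldTao}.

The pigeonhole argument is lost once the translates may carry fractional
weights. Given a finite nonempty $A\subset\Z$, call $x:\Z\to[0,\infty)$
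a \emph{weak tiling} by $A$ if
\begin{equation}\label{eq:tiling}
 \sum_{a\in A}x(n-a)=1\qquad(n\in\Z).
\end{equation}
The constant $1/|A|$ is always a solution, so the case of interest is
$x(0)=1$, in which one copy of $A$ has full weight. The Euclidean form of
this condition was introduced by Lev and Matolcsi~\cite{LevMatolcsi} as a
necessary condition for spectrality. For sets of integers, Li and
Shi~\cite{LiShi} recently proved the following.

\begin{theorem}[Li and Shi]\label{thm:main}
A finite set of integers that has a weak tiling equal to $1$ at the
origin has a periodic weak tiling equal to $1$ at the origin.
\end{theorem}

Chen, Liu, and Zheng~\cite{ChenLiuZheng} have since applied this result
in their study of self-similar spectral measures. The purpose of this
note is to give a simpler proof of it, and of the sharper statement from
which Li and Shi deduce it.

\subsection*{Set-up and precise statements}

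Let $X_A$ denote the set of weak tilings by $A$. By~\eqref{eq:tiling},
they take values in $[0,1]$. Let $\T$ be the group of complex numbers of
modulus $1$, and put
\[
 P_A(z)=\sum_{a\in A}z^a .
\]
Let $N_A$ be the least positive integer such that $\zeta^{N_A}=1$ for
every root of unity $\zeta$ with $P_A(\zeta)=0$. The next statement
is~\cite[Theorem~1.3]{LiShi}, with the period given
in~\cite[Corollary~6.2]{LiShi}.

\begin{theorem}[Li and Shi]\label{thm:projection}
Let $A\subset\Z$ be finite and nonempty, and let $x\in X_A$. There are a
finite set $\Lambda_x\subset\T\setminus\{1\}$ and nonzero complex numbers
$c_\lambda$, all uniquely determined, such that
\begin{equation}\label{eq:expansion}
 x(n)=\frac1{|A|}+\sum_{\lambda\in\Lambda_x}c_\lambda\lambda^n
 \qquad(n\in\Z).
\end{equation}
Define $y(n)$ by the same formula, with the sum restricted to the roots
of unity in $\Lambda_x$. Then:
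\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item $y$ belongs to $X_A$ and is $N_A$-periodic;
\item for every $n\in\Z$, we have $x(n)=1$ if and only if $y(n)=1$.
\end{enumerate}
In particular, the set $\{n:x(n)=1\}$ is periodic, and $x(0)=1$ implies
$y(0)=1$.
\end{theorem}

Passing from $x$ to $y$ is necessary, because $x$ can be nonperiodic even
when $x(0)=1$; see~\cite[Proposition~8.1]{LiShi}.

\paragraph*{Idea of proof}
Take $\min A=0$. The sequence $x$ extends to a function $f$, still with
values in $[0,1]$, on the characters $\chi$ of the group generated by
$\Lambda_x$. For a Galois automorphism $\sigma$, write
$\sigma(\lambda)=e^{\ell(\lambda)}\omega(\lambda)$ in polar form. Both
$e^{\ell(\lambda)}\omega(\lambda)$ and its reflection in the unit circle
are roots of $P_A$. We keep the one in the closed unit disc, namely
$e^{-|\ell(\lambda)|}\omega(\lambda)$. Since $e^{-|\xi|}$ is the Fourier
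transform of the Cauchy kernel, this gives a new tiling equation,
\[
 \sum_{a\in A}\int_\R f\bigl(\chi\,\omega^a e^{iat\ell}\bigr)\,
 \frac{dt}{\pi(1+t^2)}=1 .
\]
The term $a=0$ is $f(\chi)$. Each other term is an average of $f$ over a
whole orbit of the flow $\chi\mapsto\chi e^{is\ell}$. So $f(\chi)=1$
exactly when $f$ vanishes on those orbits, and therefore the set
$\{f=1\}$ is invariant under the flow. Averaging $f$ along one generic
combination of these flows produces $y$.

The framework comes from Li and Shi~\cite{LiShi}. They use the expansion,
the function $f$, the maps $\ell$ and $\omega$, the two roots
$e^{\pm\ell}\omega$, and mean values along the flow. They build in turn
on Fu and Song~\cite{FuSong}, who proved rationality of finite spectra by
combining Galois conjugation, a positive definite kernel, and Kronecker's
theorem on roots of unity.

What is new here is the displayed identity, which replaces the central
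part of their argument. Li and Shi, following Fu and Song, subtract the
two root equations and arrive at the kernel $\sinh(a\xi)/\sinh(M\xi)$,
where $M=\max A$. The difference of the equations says nothing when
$\ell(\lambda)=0$, so these frequencies leave a remainder. It is handled
by introducing a filtered function $f_\sigma$ and proving an inequality
$c_A(1-f_\sigma)\le1-f$ with $c_A>0$; the filter is then iterated. They
prove the inequality in two ways: by Schur products, matrix identities
and a F\o lner limit, and by the minimum principle on a strip. The second
proof~\cite[Section~4.4]{LiShi} is the closest to ours, since the Cauchy
kernel is the Poisson kernel of a half-plane. Choosing one root instead
of subtracting treats all frequencies alike and leaves no remainder. The
filters and the auxiliary inequality are then not needed, and we do not
reprove that inequality.

\paragraph*{Structure of the paper}
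Section~\ref{sec:tools} lists the classical facts we use, and
Section~\ref{sec:recurrence} constructs $f$. The identity is proved in
Section~\ref{sec:flow} and the two theorems in Section~\ref{sec:proof}.
Section~\ref{sec:application}, on which nothing else depends, treats the
theorem of Fu and Song. No result of~\cite{LiShi} or~\cite{FuSong} is
assumed.

\section{Kronecker's theorems and the Cauchy kernel}
\label{sec:tools}

We quote two theorems of Kronecker. Both also enter the proofs
in~\cite{LiShi}, the first in the language of Pontryagin duality.

\begin{theorem}[{see \cite[Chapter~III]{Cassels}}]\label{thm:approximation}
Let $\lambda_1,\dots,\lambda_r,z_1,\dots,z_r\in\T$. Suppose that
$\prod_j z_j^{m_j}=1$ for every $m\in\Z^r$ with
$\prod_j\lambda_j^{m_j}=1$. Then $(z_1,\dots,z_r)$ lies in the closure of
$\{(\lambda_1^n,\dots,\lambda_r^n):n\in\Z\}$.
\end{theorem}

\begin{theorem}[\cite{Kronecker}]\label{thm:unity}
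An algebraic integer whose conjugates over $\Q$ all lie on $\T$ is a root
of unity.
\end{theorem}

Let $\mu$ be the Cauchy probability measure, $d\mu(t)=dt/(\pi(1+t^2))$.
Its Fourier transform is
\begin{equation}\label{eq:cauchy}
 \int_\R e^{i\xi t}\,d\mu(t)=e^{-|\xi|}\qquad(\xi\in\R),
\end{equation}
as one sees by inverting
$\int_\R e^{-|\xi|}e^{-i\xi t}\,d\xi=2/(1+t^2)$.

Finally, we record a standard property of \emph{exponential sums}
$F(t)=\sum_{\xi\in\R}d_\xi e^{i\xi t}$, where only finitely many $d_\xi$
are nonzero. We call $d_0$ the \emph{constant term} of $F$.

\begin{lemma}\label{lem:constant}
If an exponential sum $F$ is nonnegative on $\R$, then $d_0\ge0$, with
equality only if $F\equiv0$.
\end{lemma}

\begin{proof}
We have $d_\xi=\lim_{T\to\infty}\frac1T\int_0^TF(t)e^{-i\xi t}\,dt$, so
$|d_\xi|\le d_0$ for every $\xi$.
\end{proof}

\section{The recurrence and the extension to characters}
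\label{sec:recurrence}

Neither $X_A$ nor the nonzero roots of $P_A$ change when $A$ is
translated, so from now on we assume $\min A=0$. Then $P_A$ is a monic
polynomial with integer coefficients. Fix $x\in X_A$. The two lemmas
below are standard for linear recurrences; compare~\cite[Section~3]{LiShi}
and~\cite{AkhmedovFulghesu,OuaknineWorrell}.

\begin{lemma}\label{lem:expansion}
The expansion~\eqref{eq:expansion} exists and is unique, and
\begin{equation}\label{eq:roots}
 P_A(\lambda)=P_A(\lambda^{-1})=0\qquad(\lambda\in\Lambda_x).
\end{equation}
\end{lemma}

\begin{proof}
The sequence $x-1/|A|$ lies in the space of bounded $u:\Z\to\C$ with
$\sum_{a\in A}u(n-a)=0$ for all $n$. This space is finite dimensional,
since $\max A$ consecutive values determine $u$. The shift acts on it as
an isometry for the supremum norm. Hence its eigenvalues lie on $\T$, and
it is diagonalizable, because a nontrivial Jordan block would have
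unbounded powers. An eigenvector is a multiple of $n\mapsto\lambda^n$,
and the recurrence gives $P_A(\lambda^{-1})=0$. Thus $\lambda\ne1$, and
complex conjugation gives $P_A(\lambda)=0$. Uniqueness follows from the
linear independence of the sequences $n\mapsto\lambda^n$.
\end{proof}

Let $\Gamma$ be the subgroup of $\T$ generated by $\Lambda_x$. By a
\emph{character} we mean any group homomorphism $\chi:\Gamma\to\T$, with
no continuity required. Characters are multiplied pointwise. Put
\[
 f(\chi)=\frac1{|A|}+\sum_{\lambda\in\Lambda_x}c_\lambda\,\chi(\lambda).
\]

\begin{lemma}\label{lem:range}
We have $f(\chi)\in[0,1]$ for every character $\chi$.
\end{lemma}

\begin{proof}
The numbers $\chi(\lambda)$, $\lambda\in\Lambda_x$, satisfy every
multiplicative relation that the numbers $\lambda$ satisfy. By
Theorem~\ref{thm:approximation}, there are integers $n_k$ with
$\lambda^{n_k}\to\chi(\lambda)$ for all $\lambda\in\Lambda_x$. So
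$f(\chi)=\lim_k x(n_k)\in[0,1]$.
\end{proof}

\section{The Cauchy kernel and a Galois flow}
\label{sec:flow}

Let $K\subset\C$ be the splitting field of $P_A$ over $\Q$. It contains
$\Gamma$ by~\eqref{eq:roots}. For $\sigma\in\Gal(K/\Q)$ and
$\gamma\in\Gamma$, put
\[
 \ell_\sigma(\gamma)=\log|\sigma(\gamma)|,\qquad
 \omega_\sigma(\gamma)=\sigma(\gamma)/|\sigma(\gamma)|.
\]
Since $\sigma$ is multiplicative, $\omega_\sigma$ is a character, and so
is $e^{is\ell_\sigma}$ for every $s\in\R$.

\begin{proposition}\label{prop:flow}
If $\chi$ is a character with $f(\chi)=1$, then
$f(\chi e^{is\ell_\sigma})=1$ for all $s\in\R$ and all
$\sigma\in\Gal(K/\Q)$.
\end{proposition}

\begin{proof}
Write $\ell=\ell_\sigma$ and $\omega=\omega_\sigma$. For
$\lambda\in\Lambda_x$, the number $e^{-|\ell(\lambda)|}\omega(\lambda)$
equals $\sigma(\lambda)$ if $\ell(\lambda)\le0$, and equals
$\overline{\sigma(\lambda^{-1})}$ if $\ell(\lambda)\ge0$. In both cases
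it is a root of $P_A$, by~\eqref{eq:roots} and because $P_A\in\Z[z]$.
Every $a\in A$ is nonnegative, so~\eqref{eq:cauchy} gives, for any
character $\psi$,
\begin{equation}\label{eq:identity}
 \sum_{a\in A}\int_\R f\bigl(\psi\,\omega^ae^{iat\ell}\bigr)\,d\mu(t)
 =1+\sum_{\lambda\in\Lambda_x}c_\lambda\,\psi(\lambda)\,
    P_A\bigl(e^{-|\ell(\lambda)|}\omega(\lambda)\bigr)
 =1 .
\end{equation}
The term $a=0$ on the left is $f(\psi)$. The other integrands are
continuous in $t$ and nonnegative by Lemma~\ref{lem:range}, and $\mu$ has
an everywhere positive density. As $v=at$ runs through $\R$ when
$a\ne0$, we conclude that
\[
 f(\psi)=1\quad\Longleftrightarrow\quad
 f\bigl(\psi\,\omega^ae^{iv\ell}\bigr)=0
 \ \text{ for all $a\in A\setminus\{0\}$ and all $v\in\R$}.
\]
The condition on the right is the same for $\psi=\chi$ and for
$\psi=\chi e^{is\ell}$.
\end{proof}

\section{Proof of the main theorems}
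\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:projection}]
Lemma~\ref{lem:expansion} gives the expansion. By~\eqref{eq:roots}, the
sequence $y$ is $N_A$-periodic and satisfies~\eqref{eq:tiling}. It
remains to prove that $y\ge0$ and that (2) holds.

Each $\lambda\in\Lambda_x$ is an algebraic integer whose conjugates are
the numbers $\sigma(\lambda)$, $\sigma\in\Gal(K/\Q)$. By
Theorem~\ref{thm:unity}, the vector $(\ell_\sigma(\lambda))_\sigma$ is
zero exactly when $\lambda$ is a root of unity. Choose a real vector
$(\tau_\sigma)_\sigma$ orthogonal to none of the finitely many nonzero
vectors of this form, and put $L=\sum_\sigma\tau_\sigma\ell_\sigma$. For
$\lambda\in\Lambda_x$, we then have $L(\lambda)=0$ if and only if
$\lambda$ is a root of unity.

Fix $n\in\Z$, let $\chi$ be the character $\gamma\mapsto\gamma^n$, and
consider the exponential sum
\[
 F(t)=f\bigl(\chi e^{itL}\bigr)
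 =\frac1{|A|}+\sum_{\lambda\in\Lambda_x}c_\lambda\lambda^n
   e^{itL(\lambda)} .
\]
Its value at $0$ is $x(n)$, and its constant term is $y(n)$. By
Lemma~\ref{lem:range} we have $0\le F\le1$, so $y(n)\ge0$ by
Lemma~\ref{lem:constant}.

If $y(n)=1$, then Lemma~\ref{lem:constant} applied to $1-F$ gives
$F\equiv1$, so $x(n)=1$. Conversely, suppose that $x(n)=1$, that is,
$f(\chi)=1$. By Proposition~\ref{prop:flow}, multiplication by each
factor of $e^{itL}=\prod_\sigma e^{it\tau_\sigma\ell_\sigma}$ preserves
the set $\{f=1\}$. Hence $F\equiv1$, and $y(n)=1$.

This proves Theorem~\ref{thm:projection}, and the case $n=0$ gives
Theorem~\ref{thm:main}.
\end{proof}

\section{Application to finite spectra}
\label{sec:application}

The hyperbolic kernel was brought to this subject by Fu and Song, who
used it to prove the following result~\cite[Theorem~1.1]{FuSong}. The
computation~\eqref{eq:identity} replaces it there as well.

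\begin{theorem}[Fu and Song]\label{thm:rigidity}
Let $A\subset\Z$ have $d$ elements, and let $w_1,\dots,w_d$ be nonzero
complex numbers with $P_A(w_j/w_k)=0$ whenever $j\ne k$. Then
$|w_1|=\dots=|w_d|$.
\end{theorem}

\begin{proof}
Again assume $\min A=0$. Write $w_j=e^{\ell_j}u_j$ with $\ell_j\in\R$ and
$u_j\in\T$, and put $S_a(t)=\sum_j u_j^ae^{it\ell_j}$. For every
$s\in\R$, formula~\eqref{eq:cauchy} gives
\[
 \sum_{a\in A}\int_\R|S_a(s+at)|^2\,d\mu(t)
 =\sum_{j,k}e^{is(\ell_j-\ell_k)}
   P_A\bigl(e^{-|\ell_j-\ell_k|}u_j/u_k\bigr)=d^2 .
\]
Indeed, the argument of $P_A$ is $w_j/w_k$ or $\overline{w_k/w_j}$, so
only the terms with $j=k$ survive. When $s=0$, the term $a=0$ on the left
is already $d^2$. Hence $S_a\equiv0$ for all $a\in A\setminus\{0\}$, and
the identity reduces to $\bigl|\sum_je^{is\ell_j}\bigr|=d$. Thus the $d$
numbers $e^{is\ell_j}$ coincide for every $s$, and so
$\ell_1=\dots=\ell_d$.
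\end{proof}

Rationality of spectra follows as in~\cite{FuSong}. Suppose that
$\theta_1=0,\theta_2,\dots,\theta_d$ are real and that the functions
$a\mapsto e^{2\pi i\theta_ja}$ are pairwise orthogonal on $A$. Put
$z_j=e^{2\pi i\theta_j}$, so that $z_1=1$ and $P_A(z_j/z_k)=0$ for
$j\ne k$. In particular, the $z_j$ are algebraic integers in $K$.
Theorem~\ref{thm:rigidity} with $w_j=\sigma(z_j)$ gives
$|\sigma(z_j)|=1$ for every $\sigma\in\Gal(K/\Q)$. By
Theorem~\ref{thm:unity}, every $\theta_j$ is rational.

\section*{AI disclosure}

This note, including its proofs, was produced by an AI language model.

\end{document}
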